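# A short proof of the simplicity criterion for Whittaker modules over the twisted Heisenberg–Virasoro algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Zhao determined when a universal Whittaker module over the twisted Heisenberg–Virasoro algebra is simple. We prove their theorem using only the Poincaré–Birkhoff–Witt (PBW) theorem, and we correct a slip in its formulas. The idea is to choose degrees so that the leading form of any vector can be differentiated within the submodule that the vector generates. We also give a short, independent proof of their simplicity criterion for tensor products of highest weight and intermediate series modules.

## 1. The theorem and its history

Let $\mathfrak g$ be the complex Lie algebra with basis $d_k, I_k$ $(k\in\mathbb Z)$, $z_1,z_2,z_3$, where the $z_i$ are central and

$$
\begin{aligned}
[d_i,d_j]&=(j-i)d_{i+j}+\delta_{i,-j}\tfrac{i^3-i}{12}z_1,\\
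[d_i,I_j]&=jI_{i+j}+\delta_{i,-j}(i^2+i)z_2,\\
[I_i,I_j]&=i\,\delta_{i,-j}z_3 .
\end{aligned}
$$

Fix $m\ge1$. Let $\mathfrak p$ be the subalgebra spanned by $d_k$ $(k\ge m)$, $I_k$ $(k\ge0)$ and the $z_i$. For a Lie algebra homomorphism $\varphi:\mathfrak p\to\mathbb C$, the *universal Whittaker module* is

$$W=W_\varphi=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_\varphi ,\qquad w=1\otimes1 .$$

A vector $v$ is a *Whittaker vector* if $xv=\varphi(x)v$ for all $x\in\mathfrak p$. Write

$$\lambda_k=\varphi(d_k),\qquad \mu_k=\varphi(I_k),\qquad c=\varphi(z_2),\qquad \ell=\varphi(z_3).$$

Since $\varphi$ kills $[d_m,\mathfrak p]$, we have $\lambda_k=0$ for $k>2m$ and $\mu_k=0$ for $k>m$. Put

$$\Delta=2\ell\lambda_{2m}+\mu_m^2,\qquad \Gamma=\ell\lambda_{2m-1}+\mu_m\mu_{m-1}-2\delta_{m,1}\,c\,\mu_m .$$

**Theorem A.**

1. *If $\ell\ne0$, then $W$ is simple if and only if $(\Delta,\Gamma)\ne(0,0)$.*
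2. *If $\ell=0$, then $W$ is simple if and only if $\mu_m\ne0$.*

This is Theorem 15 of Lü and Zhao [LZ], the result they call their main theorem, with its $z_2$-terms corrected. The formulas in the 2013 arXiv text agree with ours when $c\mu_m=0$, but are false in general. Section 4 gives a counterexample and locates the slip. All numbering refers to that text; I have not compared the journal version.

### Previous proofs

For $\ell\neq0$, the proof in [LZ] factors $W$ as the tensor product of an oscillator module and a Virasoro Whittaker module. It uses:

- the oscillator construction;
- a tensor identity for induced modules;
- a theorem on submodules of tensor products, proved by Jacobson density;
- the simplicity criteria for Heisenberg [C] and Virasoro [LGZ] Whittaker modules.

For $\ell=0$ it uses a different argument, which rests on a simplicity theorem of Chen and Guo [CG].

The Virasoro criterion alone has required real work. The proof in [FJK], following [OW], uses separate level and length estimates, a classification of Whittaker vectors, and Engel's theorem. The proof in [MZ] uses lexicographic orders on PBW monomials.

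The later papers [TYZ] and [GMZ], on this algebra and its mirror version, still use oscillator modules. The general theory in [CGLZZ] concerns characters of ideals, and $\mathfrak p$ is not an ideal. I know of no earlier proof of Theorem A that avoids the ingredients above.

### What is new

We prove Theorem A without any of those ingredients. One degree-lowering argument gives all the simple cases. The quantity $\Delta$ appears as a $2\times2$ determinant, which handles zero and nonzero $\ell$ together. The Virasoro criterion comes out of the same argument instead of being assumed.

Some tools are borrowed. Our filtration is an analogue of the Kazhdan filtration in finite-dimensional Whittaker theory [K, GG]. The automorphism in Case 2 below is of the kind used in [LGZ, LZ]. The dimension count in Case 3 is a smaller version of one in [LZ, Theorem 14].

Section 5 treats the other statement that [LZ] labels a main result, their Theorem 26. It is independent of the proof of Theorem A.

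## 2. Leading forms

Let $s=2m$. If $\lambda_{2m}=\mu_m=0$, we also allow $s=2m-1$. Give the basis vectors the degrees

$$|d_k|=s-k,\qquad |I_k|=\tfrac s2-k,\qquad |z_i|=0,$$

and let $\mathfrak g(h)$ be the span of those of degree $h$. The following facts are read off from the definitions.

- **(i)** For basis vectors $x,y$, the bracket $[x,y]$ is a combination of basis vectors of degree at most $|x|+|y|-s$.
- **(ii)** $\mathfrak p$ is spanned by the basis vectors of degree at most $s/2$.
- **(iii)** $\varphi$ vanishes on the basis vectors of negative degree.

For the central terms in (i), note that $|x|+|y|-s$ equals $s$, $s/2$ or $0$ when $z_1$, $z_2$ or $z_3$ occurs, respectively.

Fix any order on the set $Y=\{d_k:k<m\}\cup\{I_k:k<0\}$ of basis vectors of degree greater than $s/2$. By PBW, the ordered monomials $y_1\cdots y_nw$ with $y_i\in Y$ form a basis of $W$. This identifies $W$, as a vector space, with the polynomial ring $\mathbb C[Y]$, graded by $\frac12\mathbb Z_{\ge0}$.

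Each nonzero vector thus has a *degree* and a *leading form*, its homogeneous component of top degree. Let $W_{\le r}$ and $W_{<r}$ be the spans of the monomials of degree $\le r$ and $<r$.

**Lemma 1.** *Let $x_1,\dots,x_n$ be any basis vectors of $\mathfrak g$, of total degree $r$. Then $x_1\cdots x_nw\in W_{\le r}$, and its class modulo $W_{<r}$ does not depend on the order of the factors.*

*Proof.* Induct on $n$, the case $n=0$ being clear. By (i), swapping adjacent factors changes the vector by a combination of shorter products of total degree at most $r-s$. These lie in $W_{<r}$ by induction, which proves the second claim.

For the first claim, if all factors lie in $Y$, sort them. Otherwise move a factor $x\in\mathfrak p$ to the right end, where it acts by $\varphi(x)$. If $|x|<0$, the result is zero by (iii). If $|x|\ge0$, it is a multiple of a shorter product of total degree at most $r$. ∎

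For $h>s/2$, facts (i) and (ii) give a pairing

$$\beta_h:\mathfrak g(s-h)\times\mathfrak g(h)\to\mathbb C,\qquad \beta_h(x,y)=\varphi([x,y]).$$

**Lemma 2.** *If every $\beta_h$ has zero kernel in $\mathfrak g(h)$, then $W$ is simple.*

*Proof.* Let $N$ be a nonzero submodule. Choose $0\ne v\in N$ of least degree $r$, with leading form $f$. If $r=0$, then $w\in N$ and $N=W$.

Suppose $r>0$. Among the variables occurring in $f$, choose $y$ of largest degree, say $h$. Since $\mathfrak g(h)$ is finite-dimensional, the hypothesis gives $x\in\mathfrak g(s-h)\subset\mathfrak p$ such that

$$[x,y']\,w=\delta_{y,y'}\,w \tag{1}$$

for all $y'\in Y$ of degree $h$. By (i) and (iii), equation (1) also holds when $|y'|<h$. It therefore holds for every variable occurring in $f$.

For any monomial we have

$$(x-\varphi(x))\,y_1\cdots y_nw=\sum_{i=1}^n y_1\cdots y_{i-1}[x,y_i]\,y_{i+1}\cdots y_nw .$$

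By (i) and Lemma 1, the operator $x-\varphi(x)$ lowers degree by at least $h$. So it sends the lower terms of $v$ into $W_{<r-h}$.

For a monomial of $f$, Lemma 1 lets us move $[x,y_i]$ to the right end modulo $W_{<r-h}$ and apply (1). Hence

$$(x-\varphi(x))\,v\equiv\frac{\partial f}{\partial y}\pmod{W_{<r-h}} .$$

Since $\partial f/\partial y\ne0$, the left side is a nonzero vector of $N$ of degree $r-h<r$. This is a contradiction. ∎

**Lemma 3.** *If $W$ contains a Whittaker vector $v\notin\mathbb Cw$, then $W$ is not simple.*

*Proof.* Take $s=2m$. The leading form $f$ of $v$ is not constant. By PBW, every nonzero element of $U(\mathfrak g)v$ equals $uv$ for some nonzero combination $u$ of ordered monomials in $Y$. By Lemma 1, the leading form of $uv$ is $f$ times the leading form of $uw$, so it is not constant. Thus $w\notin U(\mathfrak g)v$. ∎

## 3. Proof of Theorem A

When $\ell=0$ we have $\Delta=\mu_m^2$. So the theorem says that $W$ is simple exactly when $\Delta\ne0$ or $\ell\,\Gamma\ne0$.

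### Case 1: $\Delta\ne0$

Take $s=2m$. The degrees greater than $s/2$ that occur are $h=m+n$ with $n\ge1$. The space $\mathfrak g(h)$ has basis $d_{m-n},I_{-n}$. Pairing $d_{m+n},I_n\in\mathfrak g(s-h)$ with this basis gives the matrix

$$\begin{pmatrix}-2n\lambda_{2m}&-n\mu_m\\ -n\mu_m& n\ell\end{pmatrix}.$$

Its determinant is $-n^2\Delta\ne0$. By Lemma 2, $W$ is simple.

### Case 2: $\Delta=0$ and $\ell\ne0$

Put $t=\mu_m/\ell$. Since $(\operatorname{ad}I_{-m})^3=0$, the map $\sigma=\exp(\frac tm\operatorname{ad}I_{-m})$ is an automorphism of $\mathfrak g$. It fixes the $z_i$, and

$$
\begin{aligned}
\sigma(I_k)&=I_k-t\,\delta_{k,m}z_3,\\
\sigma(d_k)&=d_k+tI_{k-m}-t(m+1)\delta_{k,m}z_2-\tfrac{t^2}{2}\delta_{k,2m}z_3 .
\end{aligned}
$$

Thus $\sigma(\mathfrak p)=\mathfrak p$, and twisting $W_\varphi$ by $\sigma$ gives $W_{\varphi\circ\sigma}$. Twisting preserves simplicity. The values of $\varphi\circ\sigma$ on $I_m$, $d_{2m}$, $d_{2m-1}$ are $0$, $\Delta/(2\ell)$, $\Gamma/\ell$. We may therefore assume

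$$\mu_m=\lambda_{2m}=0,\qquad \lambda_{2m-1}=\Gamma/\ell .$$

If $\Gamma\ne0$, take $s=2m-1$. The $d_k$ have integer degrees and the $I_k$ do not. So each $\mathfrak g(h)$ with $h>s/2$ is spanned by a single $d_k$ $(k<m)$ or a single $I_{-n}$ $(n\ge1)$. We have

$$\varphi([d_{s-k},d_k])=(2k-s)\,\Gamma/\ell\ne0,\qquad \varphi([I_n,I_{-n}])=n\ell\ne0 .$$

By Lemma 2, $W$ is simple.

If $\Gamma=0$, then $w$ is killed by all $d_k$ with $k\ge2m-1$ and all $I_k$ with $k\ge m$. Their span contains $[\mathfrak p,d_{m-1}]$, so $d_{m-1}w$ is a Whittaker vector. By Lemma 3, $W$ is not simple.

### Case 3: $\Delta=\ell=0$

Now $\mu_m=0$, and the $I_k$ commute with each other on $W$. Consider

$$E=\operatorname{span}\{\,d_{m-1}w,\ \ I_{-1}^2w,\ \ I_{-j}w\ (1\le j\le m+1)\,\}.$$

This space has dimension $m+3$, and $E\cap\mathbb Cw=0$. Each $I_k$ with $k\ge0$ acts on $E$ by $\mu_k$, because $[I_k,d_{m-1}]=-kI_{k+m-1}$ kills $w$. For $k\ge m$,

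$$
\begin{aligned}
(d_k-\lambda_k)\,d_{m-1}w&=(m-1-k)\lambda_{k+m-1}\,w,\\
(d_k-\lambda_k)\,I_{-1}^2w&=2(2\delta_{k,1}c-\mu_{k-1})\,I_{-1}w,\\
(d_k-\lambda_k)\,I_{-j}w&=-jI_{k-j}w+\delta_{k,j}(k^2+k)c\,w .
\end{aligned}
$$

Hence $(d_k-\lambda_k)E$ is zero for $k>2m$, lies in $\mathbb Cw$ for $m<k\le2m$, and lies in $\mathbb Cw+\mathbb CI_{-1}w$ for $k=m$.

Being a Whittaker vector therefore imposes at most $m+2$ linear conditions on $E$. So $E$ contains a nonzero Whittaker vector, and $W$ is not simple by Lemma 3. This proves Theorem A. ∎

**Remark.** Delete $z_2$, $z_3$ and the $I_k$ throughout Section 2. Lemma 2 then applies with $s=2m$ if $\lambda_{2m}\ne0$, and with $s=2m-1$ if $\lambda_{2m}=0\ne\lambda_{2m-1}$. If both vanish, Lemma 3 applies to $d_{m-1}w$. This recovers the Virasoro criterion $(\lambda_{2m},\lambda_{2m-1})\ne(0,0)$ of [LGZ, FJK].

## 4. The correction to the printed formulas

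In place of $\Delta$ and $\Gamma$, [LZ, Theorem 15(1)] has

$$\Delta-2(m+1)c\mu_m\qquad\text{and}\qquad \ell\lambda_{2m-1}+\mu_m\mu_{m-1}-(m+1)c\mu_m .$$

Take $m=1$, $\ell=c=\mu_1=1$, $\mu_0=2$, $\lambda_1=0$ and $\lambda_2=-\frac12$. The first expression equals $-4$, which would make $W$ simple. But for $u=d_0+I_{-1}$, the brackets

$$[I_1,u]=z_3-I_1,\qquad [d_1,u]=2z_2-d_1-I_0,\qquad [d_2,u]=-2d_2-I_1$$

all kill $w$, as do the brackets of $u$ with the other basis vectors of $\mathfrak p$. So $uw$ is a Whittaker vector and $W$ is not simple. This agrees with Theorem A, since here $\Delta=\Gamma=0$.

The slip is in the definition of $\varphi'_m(d_k)$ before [LZ, Theorem 13]. It contains $(m+1)\varphi_m(I_m)$ where their formula (3.7) gives $(k+1)\varphi_m(I_k)$. With this repaired, their criterion becomes exactly Theorem A.

## 5. The tensor product criterion

The intermediate series module $A(a,b;F)$ has basis $e_k$ $(k\in\mathbb Z)$ and action

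$$d_je_k=(a+k+jb)e_{k+j},\qquad I_je_k=Fe_{k+j},\qquad z_ie_k=0 .$$

Up to isomorphism, the modules denoted $A'(a,b;F)$ in [LZ, §4] are the following:

- $A(a,b;F)$, where $F\ne0$ or $a\notin\mathbb Z$ or $b\notin\{0,1\}$. Here put $S=\mathbb Z$.
- $A(0,0;0)/\mathbb Ce_0$. Here put $S=\mathbb Z\setminus\{0\}$.

Let $A$ be one of these. It has basis $e_k$ $(k\in S)$, and

$$(F,\ b,\ a+k)\ne(0,0,0)\qquad\text{for all }k\in S. \tag{2}$$

Give $d_k$ and $I_k$ weight $k$, and let $\mathfrak n$ be the span of those of negative weight. Let $V$ be a simple highest weight module with highest weight vector $v_+$. Then $V=U(\mathfrak n)/J$ for a homogeneous left ideal $J$.

Let $u\mapsto u^{\top}$ be the anti-automorphism of $U(\mathfrak n)$ equal to $-1$ on $\mathfrak n$. For $u$ of weight $-k$, define the scalar $\rho_n(u)$ by

$$u^{\top}e_{n+k}=\rho_n(u)\,e_n\quad\text{in }A(a,b;F).$$

Then $\rho_n(1)=1$, $\rho_n(I_{-i}u)=-F\rho_n(u)$ and $\rho_n(d_{-i}u)=-(a+n+k+i-ib)\rho_n(u)$. These are the recursions that define $\rho_n$ in [LZ].

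**Theorem B.** *Let $\{Q_\alpha\}$ be any homogeneous generating set of the left ideal $J$. Then $T=V\otimes A$ is simple if and only if for every $n\in S$ some $\rho_n(Q_\alpha)$ is nonzero.*

The proof in [LZ] splits into cases according to $F$ and the highest weight, and quotes [CG], [CGZ] and [R]. The proof below covers all parameters at once. Step 1 adapts the Virasoro argument of [CGZ, Lemma 5]. Steps 2 and 3 replace the "shifting technique" by a computation of coinvariants.

*Proof.* Grade $T=\bigoplus_n T_n$ by giving $uv_+\otimes e_k$ the weight $k+\operatorname{wt}u$.

**Step 1. A nonzero submodule $N$ contains $T_n$ for all large $n$.**

Choose $0\ne\xi=\sum_{k\in K}v_k\otimes e_k\in N$ with $K\subset S$ as small as possible. For large $j$, the elements $I_{2j}$, $d_{2j}$, $d_j$ kill every $v_k$, and $K+2j\subset S$. So the operators $I_{2j}$, $d_{2j}$, $d_j^2$ send $\xi$ to $\sum_k\gamma(a+k)\,v_k\otimes e_{k+2j}$, where respectively

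$$\gamma(p)=F,\qquad \gamma(p)=p+2jb,\qquad \gamma(p)=(p+jb)(p+j+jb).$$

Suppose $p\ne q$ both lie in $a+K$. By minimality, no combination of these three functions vanishes at $p$ but not at $q$. So the $2\times2$ determinants of their values at $p,q$ vanish. For the first two and the last two functions, this gives

$$(p-q)F=0,\qquad (p-q)\bigl(pq+2jb(p+q)+j^2b(3b+1)\bigr)=0$$

for all large $j$. Hence $F=pq=b(p+q)=0$. Exactly one of $p,q$ is zero, so $b=0$, contradicting (2).

Thus $\xi=v\otimes e_k$. Applying $I_j$ or $d_j$ and using (2), we get $v\otimes e_l\in N$ for all large $l$. The vectors $v$ with this property form a submodule of $V$, because

$$yv\otimes e_l=y(v\otimes e_l)-v\otimes ye_l\qquad(y\in\mathfrak g). \tag{3}$$

Since $V$ is simple, there is $l_0$ with $v_+\otimes e_l\in N$ for all $l\ge l_0$. By (3) and induction on the length of a monomial $u\in U(\mathfrak n)$, we get $uv_+\otimes e_l\in N$ whenever $l+\operatorname{wt}u\ge l_0$. So $T_n\subset N$ for $n\ge l_0$.

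**Step 2. $T$ is simple if and only if $T=\mathfrak nT$.**

If $T=\mathfrak nT$, a submodule containing $T_{>n}$ also contains $T_n$. Step 1 and descending induction show that $T$ is simple.

Conversely, if $T$ is simple, it is generated by $T_{>n}$ for each $n$. This subspace is stable under the elements of $\mathfrak g$ of nonnegative weight. By PBW, $T=U(\mathfrak n)T_{>n}$, so $T_n\subset\mathfrak nT$.

**Step 3. Computation of $T/\mathfrak nT$.**

Make $A$ a right $U(\mathfrak n)$-module through $\top$. Then

$$T/\mathfrak nT\;\cong\;A\otimes_{U(\mathfrak n)}\bigl(U(\mathfrak n)/J\bigr)\;\cong\;A\Big/\sum_\alpha Q_\alpha^{\top}A .$$

The subspace $\sum_\alpha Q_\alpha^\top A$ is spanned by the vectors $\rho_n(Q_\alpha)e_n$. So the quotient is zero exactly when the stated condition holds. ∎

Theorem B gives all four parts of [LZ, Theorem 26]. Parts (3) and (4) are Theorem B for the generators $\widetilde Q_1,\widetilde Q_2$ named in their statement. The fact that two generators suffice plays no role in our proof.

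In parts (1) and (2), $V$ is a Virasoro module on which $z_2$, $z_3$ and all $I_k$ act by zero. If $F\ne0$, include $I_{-1}\in J$ among the generators. Since $\rho_n(I_{-1})=-F$, the module $T$ is simple, which is part (1). If $F=0$, the $\mathfrak g$-submodules of $T$ are exactly its Virasoro submodules, which is part (2).
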